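\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bd}{\mathbf d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Water waves in a corner domain]{Water waves with surface tension in a corner domain: a short proof of local well-posedness}
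\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ming and Wang on the local well-posedness of two-dimensional capillary-gravity water waves with moving contact points. The system is written as a Lagrange equation on an interval and is solved at a fixed low spatial regularity, using time derivatives only. The proof covers contact angles less than $\pi/12$ and gives continuous dependence in the norm of the data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G_{fix}$ be a smooth embedded curve in the plane. An ideal fluid fills a bounded domain $\Om_t$, enclosed by a part $\G_b$ of this curve and by a simple arc $\G_t$, the free surface. This arc meets $\G_{fix}$ only at its end points $p_l,p_r$, where $\Om_t$ has angles $\om_l,\om_r$. The velocity $v$ and the pressure $P$ satisfy
\[
\mathrm{(WW)}\qquad\left\{\begin{array}{ll}
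\pa_tv+v\cdot\na v=-\na P-g\mathbf e_z,\quad \operatorname{div}v=\operatorname{curl}v=0&\text{in }\Om_t,\\
P=\sigma\kappa,\quad \G_t\text{ has normal velocity }v\cdot N&\text{on }\G_t,\\
v\cdot N_b=0&\text{on }\G_b,\\
\beta_cv_i=\sigma(\cos\om_s-\cos\om_i)&\text{at }p_i\ (i=l,r).
\end{array}\right.
\]
Here $N,N_b$ are the outward unit normals, $\kappa$ is the curvature of $\G_t$, and $v_i$ is the component of $v(p_i)$ along the bottom, directed away from $\G_b$. The surface tension $\sigma>0$, the friction coefficient $\beta_c>0$, the gravity $g$ and the static angle $\om_s$ are constants. The last line is the contact law of Ren and E \cite{RE}.

\subsection{Some known results}
When the surface does not touch the bottom, the local theory is classical; see \cite{Wu,Lannes} and, with surface tension, \cite{BG,SZ}. For a surface that meets the bottom at a small angle, de Poyferr\'e \cite{Poy} obtained a priori estimates without surface tension. Guo and Tice \cite{GT} studied moving contact points for the Stokes flow.

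For (WW), Ming and Wang proved a priori estimates in \cite{MW1}, and local well-posedness for angles less than $\pi/16$ in \cite{MW2}. Following Shatah and Zeng \cite{SZ}, they derive an equation for a quantity built from the curvature, supplement it with differentiated contact conditions, and show afterwards that its solution satisfies the Euler equation. They reached all acute angles, in different spaces, in \cite{MW3}, by means of singular decompositions and material derivatives. Huang, Li and Wang \cite{HLW} recently carried this geometric method over to compressible fluids.

\subsection{Main results and ideas}
We prove the following statement, which contains the main theorem of \cite{MW2}.

\begin{theorem}\label{main}
Let $(\G_0,v_0)\in H^{8.5}\times H^{7.5}(\Om_0)$, with $\operatorname{div}v_0=\operatorname{curl}v_0=0$ and $v_0\cdot N_b=0$ on $\G_b$. Suppose that the initial contact angles lie in $(0,\pi/12)$ and that
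\begin{equation}\label{compat}
\beta_c\pa_t^kv_i(0)=\sigma\,\pa_t^k(\cos\om_s-\cos\om_i)(0),\qquad i=l,r,\quad k=0,\dots,4.
\end{equation}
Then there is $T>0$ such that $\mathrm{(WW)}$ has a unique solution
\[
(\G_t,v)\in C([0,T];H^{8.5})\times C([0,T];H^{7.5}(\Om_t)).
\]
If a sequence of data satisfying the same hypotheses converges to $(\G_0,v_0)$ in $H^{8.5}\times H^{7.5}$, then all but finitely many of the corresponding solutions exist on $[0,T]$, and they converge to $(\G_t,v)$ in this space.
\end{theorem}

The equations are understood pointwise, and the topologies are specified in Section \ref{sec:dom}. As usual, the derivatives in \eqref{compat} are computed formally from the other equations; see Lemma \ref{jets}. The surface need not be a graph over the horizontal, and the bottom need not be straight near $p_l,p_r$.

The proof rests on three observations.

First, in area-preserving coordinates the surface is described by a function $\eta$ on $[0,1]$, and (WW) is equivalent to Lagrange's equation for $\eta$ with a friction term. The contact law is the natural boundary condition of this equation. The cancellation needed in the energy estimate is then the symmetry of the second derivative of the Lagrangian, so no commutator formula has to be computed.

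Second, we take $\pa_t^4\eta$ as the unknown of the fixed point problem and recover $\eta$ by integration in time. This gives $\eta,\dots,\pa_t^4\eta$ only $H^2$ regularity in space, but that is enough: after five time derivatives, every term has at most one rough factor. The fixed point solves the original equation by four integrations in time.

Third, the spatial regularity can be read off from the equation at the end, since the curvature is an ordinary differential operator.

\begin{remark}
The central step, Proposition \ref{core}, holds for all contact angles in $(0,\pi)$. Small angles are used only to pass between its setting and the Sobolev spaces of Theorem \ref{main}. For large angles its hypothesis is a further restriction on the data, because corner singularities may keep the formal time derivatives out of the required spaces.
\end{remark}

Several ingredients are borrowed. The variational description of the surface goes back to Zakharov \cite{Z} and was used for capillary drops by Beyer and G\"unther \cite{BG}. The variational nature of the contact law appears in \cite[Section 3]{MW1}. Estimating time derivatives and recovering space derivatives by ellipticity is the method of Dafermos and Hrusa \cite{DH} and of Kato \cite{K2}; for contact points it is used in \cite{GT,MW3}. The Galerkin argument is that of \cite{LM}, and the proof of continuous dependence follows the pattern of \cite{K1}. No result on water waves is used. The only input on corners is the classical shift theorem for the Laplacian.

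\subsection{Organization of the paper}
Section \ref{sec:pre} contains the elliptic regularity, and Section \ref{sec:dom} the coordinates. Section \ref{sec:eq} derives the Lagrange equation and its structure. The linear problem is solved in Section \ref{sec:lin}, and Theorem \ref{main} is proved in Section \ref{sec:lwp}.

\subsection{Notations}\leavevmode

\noindent - $I=[0,1]$ and $H^s=H^s(I)$, with norm $\|\cdot\|_s$.

\noindent - For $s\ge0$, $H^s_\circ$ is the subspace of functions of mean zero, identified with $H^s/\R$, and $H^{-s}_\circ$ is its dual. For $|s|\le1$ one has $\|\sum_{k\ge1}c_k\cos k\pi x\|_s^2\simeq\sum k^{2s}c_k^2$, so these spaces form an interpolation scale.

\noindent - $Y^s=H^s\times H^{s-1}_\circ$,\quad $\cX=H^1_\circ\times H^{-1/2}_\circ$,\quad $\cZ=H^{1/2}_\circ\times H^{-1}_\circ$.

\noindent - $D$ is the Fr\'echet derivative and a dot is a time derivative. We abbreviate $C^j([0,T];H)$ to $C^jH$, and likewise for $W^{j,p}$.

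\section{Some preliminaries}\label{sec:pre}

We use the following standard facts on an interval or a bounded Lipschitz plane domain, of dimension $d$ (see \cite{RS}). If $\rho>d/2$, then $H^\rho\cdot H^r\subset H^r$ for $0\le r\le\rho$, and composition with a smooth function is a smooth map of $H^\rho$. For $r>0$, the trace on a smooth arc maps $H^{r+1/2}$ to $H^r$.

Fix $\vartheta\in C_c^\infty(0,1)$ with integral one. If $\int_I(q_0h+q_1h_x)\,dx=0$ for all $h\in C^\infty_c(0,1)$ of mean zero, then
\begin{equation}\label{dbr}
\pa_xq_1=q_0-\int_I(q_0\vartheta+q_1\vartheta_x)\,dx .
\end{equation}

A \emph{lens} is a plane domain $\Om$ bounded by two smooth arcs $\G,\G'$ that meet at angles in $(0,\pi)$. Let $A$ be a continuous, symmetric, positive definite matrix on $\overline\Om$ with $\det A=1$. We consider solutions $u\in H^1(\Om)$ of
\begin{equation}\label{ell}
\int_\Om A\na u\cdot\na\varphi=\int_\Om(F\cdot\na\varphi+b\varphi)+\int_\G f\varphi .
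\end{equation}
In the \emph{Neumann problem}, $\varphi$ ranges over $H^1(\Om)$. In the \emph{mixed problem}, $u$ and $\varphi$ vanish on $\G$. For $r\ge1$, the data are \emph{of class $r$} if $F\in H^r(\Om)$, $b\in H^{r-1}(\Om)$ and $f\in H^{r-1/2}(\G)$. Let $\om$ be the larger of the two angles, the angle at a corner $p$ being measured after applying $A(p)^{-1/2}$. Put $\lambda=\pi/\om$ for the Neumann problem and $\lambda=\pi/(2\om)$ for the mixed problem.

\begin{lemma}[Shift theorem]\label{shift}
Suppose that $A=\Id$ and that the arcs are straight near the corners. If $1\le r<\lambda$ and the data are of class $r$, then $u\in H^{r+1}(\Om)$.
\end{lemma}

This is classical: see \cite[Section 5.1]{Gr} for integer $r$, and \cite{Da,MR} for real $r$. For Theorem \ref{main}, integer $r$ and interpolation suffice.

\begin{lemma}\label{rough}
On any lens, if $1<\rho<\lambda$, $A\in H^\rho(\Om)$ and the data are of class $\rho$, then $u\in H^{\rho+1}(\Om)$.
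\end{lemma}

\begin{proof}
It suffices to show that $u\in H^r$ implies $u\in H^{r+1}$ for $1\le r\le\rho$, and to do so near each $p\in\overline\Om$. After a smooth change of variables, $p=0$, $A(0)=\Id$, and $\Om$ coincides near $0$ with the plane, a half-plane or a sector of angle at most $\om$. Choose a lens $\Om'$ as in Lemma \ref{shift}, with angles at most $\om$, which agrees with this cone in the unit ball $B_1$, boundary conditions included. Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Then
\[
A_\eps=\Id+\chi\,(A(\eps\,\cdot)-\Id)\longrightarrow\Id\quad\text{in }H^\rho(\Om')\quad\text{as }\eps\to0,
\]
because $A$ is continuous and the seminorm of order $\rho$ scales like $\eps^{\rho-1}$.

By Lemma \ref{shift}, the closed graph theorem and a Neumann series, for small $\eps$ every $H^1$ solution on $\Om'$ with matrix $A_\eps$ and data of class $r$ lies in $H^{r+1}$. Now let $\chi_1$ be a cutoff supported in $B_{\eps/2}$. The function $\chi_1u$ satisfies \eqref{ell} with data
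\[
\chi_1F+uA\na\chi_1,\qquad \chi_1b+(F-A\na u)\cdot\na\chi_1,\qquad\chi_1f,
\]
which are of class $r$. After rescaling it is such a solution on $\Om'$.
\end{proof}

\section{Definitions of surfaces and domains}\label{sec:dom}

Unless the hypotheses of Theorem \ref{main} are invoked, we assume only that $\G_0\in H^2$ and that its contact angles lie in $(0,\pi)$.

\subsection{Area-preserving coordinates}
Choose a smooth function $\xi$ near $\G_0$ that increases from $0$ to $1$ along $\G_0$, with nonzero derivative. We require it to equal the signed distance to $\G_{fix}$ near $p_l$, and one minus this distance near $p_r$. This is possible because $\G_0$ is a $C^1$ arc transversal to the bottom: take a $C^1$ function with these properties and mollify it away from $p_l,p_r$.

The field $\mu=\pm\na^\perp\xi$ is transversal to $\G_0$, and we choose the sign so that $\mu\cdot N>0$. Near $p_l$ and $p_r$ it is a unit tangent field of $\G_{fix}$. Let $\G_*$ be a smooth arc close to $\G_0$ with ends on $\G_{fix}$, and define $\Theta:I\times[-y_0,y_0]\to\R^2$ by
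\[
\Theta(x,0)\in\G_*,\qquad \xi(\Theta(x,y))=x,\qquad\pa_y\Theta=\mu(\Theta).
\]
For small $y_0$ this is a smooth embedding, and $|\Theta_x\wedge\Theta_y|=|\Theta_x\cdot\na\xi|=1$. Its image meets $\G_{fix}$ exactly along $x=0$ and $x=1$, where $y$ is an arc length.

For a function $\eta$ on $I$, let $\G(\eta)$ be the curve $X_\eta(x)=\Theta(x,\eta(x))$, and let $\Om(\eta)$ be the domain it bounds with the bottom. Then $\G_0=\G(\eta_0)$ for some $\eta_0$. Replacing $\G_*$ by the graph of a smooth approximation of $\eta_0$, we make $\|\eta_0\|_2$ as small as we wish while $y_0$ stays bounded below.

Put $\ell(x,y,\zeta)=|\Theta_x+\zeta\Theta_y|$. We evaluate $\ell$ and its partial derivatives at $(x,\eta,\eta_x)$. With $\tau=\pa_xX_\eta/\ell$, direct differentiation gives
\begin{equation}\label{geom}
ds=\ell\,dx,\qquad\ell\,\mu\cdot N=1,\qquad\ell_\zeta=\tau\cdot\mu,\qquad\ell_{\zeta\zeta}=\ell^{-3},\qquad\kappa=\ell_y-\pa_x(\ell_\zeta).
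\end{equation}
In particular, $\ell_\zeta=-\cos\om_l$ at $x=0$ and $\ell_\zeta=\cos\om_r$ at $x=1$.

\subsection{The reference domain}
Let $\Om_*$ be the lens bounded by $\G_*$ and the bottom. For $y\le0$ put $E\eta=\chi(y)e^{y\langle D_x\rangle}\tilde\eta$. Here $\eta\mapsto\tilde\eta$ is an extension to $\R$ that is bounded on every $H^s$, $s\ge0$, and $\chi$ is smooth with $\chi(0)=1$ and $\chi=0$ for $y\le-y_0/2$. Thus $E:H^s\to H^{s+1/2}(\Om_*)$ is a right inverse of the trace. Define $\Psi_\eta$ on $\Om_*$ by $(x,y)\mapsto(x,y+E\eta)$ in the coordinates $\Theta$, and as the identity elsewhere.

Fix a number $\om_*<\pi$ larger than both initial angles, with $\om_*<\pi/12$ in the situation of Theorem \ref{main}. Fix $a\in(3/2,2)$ with $a-1/2<\pi/\om_*$. Since $\eta_0$ is small, there is an open ball $\cO\subset H^a$ around $\eta_0$ on which $\Psi_\eta$ is a $C^1$ diffeomorphism of $\overline{\Om_*}$ onto $\overline{\Om(\eta)}$ and the contact angles lie in $(0,\om_*)$. For $s\ge a$ we set
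\[
\cU^s=\{(\eta,f)\in Y^s:\ \eta\in\cO\}.
\]

The map $\Psi_\eta$ turns the Laplacian into $\operatorname{div}A(\eta)\na$, where
\[
A(\eta)=(\det\na\Psi_\eta)(\na\Psi_\eta)^{-1}(\na\Psi_\eta)^{-T}.
\]
This matrix is a smooth function of the point, $E\eta$ and $\na E\eta$. Hence $A:\cO\cap H^s\to H^{s-1/2}(\Om_*)$ is smooth for $s\ge a$. The angles of $\Om_*$ measured with $A(\eta)$ are the contact angles of $\G(\eta)$.

In Theorem \ref{main}, continuity and convergence refer to $\eta\in H^{8.5}$ and $v\circ\Psi_\eta\in H^{7.5}(\Om_*)$. Composition with the $H^9$ diffeomorphism $\Psi_\eta$ identifies the latter space with $H^{7.5}(\Om(\eta))$.

\section{Equivalent formulation of the problem}\label{sec:eq}

\subsection{The Lagrange equation}
For $U=(\eta,f)\in\cU^a$, let $\phi$ be the harmonic function in $\Om(\eta)$ with $\ell\,\pa_N\phi=f$ on $\G(\eta)$ and $\pa_{N_b}\phi=0$ on the bottom. We normalize it so that its trace
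\[
\psi(U)=M(\eta)f=\phi\circ X_\eta
\]
has mean zero. On the surface, $\na\phi=(\psi_x\tau+fN)/\ell$. Therefore
\[
Q_0(U)=\tfrac12|\na\phi|^2-f\,\mu\cdot\na\phi+gX_\eta\cdot\mathbf e_z+\sigma\ell_y,\qquad
Q_1(U)=\sigma\ell_\zeta-\sigma(2x-1)\cos\om_s
\]
are smooth functions of $(x,\eta,\eta_x,f,\psi_x)$ and of $(x,\eta,\eta_x)$ respectively.

We now rewrite (WW) for $\G_t=\G(\eta(t))$. The domain is simply connected. So by \eqref{geom}, the conditions on $\operatorname{div}v$, $\operatorname{curl}v$ and the normal velocities say that $v=\na\phi$, where $\phi$ is the potential of $U=(\eta,\dot\eta)$. The Euler equation then says that
\begin{equation}\label{pressure}
P=\gamma(t)-\pa_t\phi-\tfrac12|\na\phi|^2-gz
\end{equation}
for some function $\gamma$, where $z$ is the height. Since $\dot\psi=\pa_t\phi+\dot\eta\,\mu\cdot\na\phi$ on the surface, the condition $P=\sigma\kappa$ holds for a suitable $\gamma$ if and only if
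\begin{equation}\label{bern}
\dot\psi+Q_0-\pa_xQ_1\quad\text{is independent of }x .
\end{equation}
At a contact point $v$ is tangent to the bottom and $\ell\,v\cdot N=\dot\eta$, so $v_i=\dot\eta$. The contact law becomes
\begin{equation}\label{contact}
\beta_c\dot\eta=Q_1\ \text{ at }x=0,\qquad\beta_c\dot\eta=-Q_1\ \text{ at }x=1.
\end{equation}

For $h\in H^1_\circ$ define
\[
\ip{Q(U)}h=\int_I(Q_0h+Q_1h_x)\,dx,\qquad\ip{Bf}h=\beta_c\big(f(0)h(0)+f(1)h(1)\big).
\]
Put $\cG=(\psi,Q)$. For a path $\Phi=(\Phi^1,\Phi^2)$ in $\cZ$, write $\cD\Phi=\dot\Phi^1+\Phi^2$. Integration by parts shows that \eqref{bern} and \eqref{contact} together are equivalent to
\begin{equation}\label{L}
\cD\,\cG(U)+B\dot\eta=0\quad\text{in }H^{-1}_\circ,\qquad U=(\eta,\dot\eta).
\end{equation}
Thus, for classical solutions, (WW) is equivalent to \eqref{L}.

\subsection{Smoothness and symmetry}

\begin{lemma}\label{smooth}
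\begin{enumerate}
\item If $a\le s<\frac12+\frac\pi{\om_*}$, the maps $U\mapsto\phi\circ\Psi_\eta\in H^{s+1/2}(\Om_*)$, $\psi\in H^s_\circ$ and $Q_0,Q_1\in H^{s-1}$ are smooth on $\cU^s$.
\item On $\cU^a$, $D\psi$ is smooth with values in $\cL(Y^s,H^s_\circ)$ for $s=\frac12$ and $s=1$, and $DQ_0,DQ_1$ are smooth with values in $\cL(Y^1,L^2)$.
\item If $2\le s<\frac12+\frac\pi{2\om_*}$ and $\eta\in\cO\cap H^s$, then $M(\eta):H^{s-1}_\circ\to H^s_\circ$ is an isomorphism, depending smoothly on $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=S(\eta)(F,f)\in H^1(\Om_*)$ be the solution, with trace of mean zero on $\G_*$, of
\begin{equation}\label{S}
\int_{\Om_*}A(\eta)\na u\cdot\na\varphi=\int_{\Om_*}F\cdot\na\varphi+\ip f{\varphi|_{\G_*}},\qquad\varphi\in H^1(\Om_*),
\end{equation}
where $\G_*$ is parametrized by $x$. Then $\phi\circ\Psi_\eta=S(\eta)(0,f)$. For $\eta\in\cO\cap H^s$, with $s$ as in (1), the operator
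\[
S(\eta):H^r(\Om_*)^2\times H^{r-1/2}_\circ\to H^{r+1}(\Om_*)
\]
is bounded for $r=0$ by the Lax--Milgram theorem, and for $r=s-\frac12$ by Lemma \ref{rough} and the closed graph theorem. Interpolation, with $s=a$, gives $r=\frac12$. For each of these $r$, the identity
\[
S(\tilde\eta)(F,f)=S(\eta)\big(F+(A(\eta)-A(\tilde\eta))\na S(\tilde\eta)(F,f),\,f\big)
\]
and a Neumann series show that $S$ is a smooth function of $\eta\in\cO\cap H^s$. This proves (1).

The same identity shows that $D\psi(U)(h,f')$ is the trace of
\[
S(\eta)\big(-(DA(\eta)h)\na u,\,f'\big),\qquad u=\phi\circ\Psi_\eta .
\]
The vector $(DA(\eta)h)\na u$ is a linear combination of $Eh$ and its first derivatives, with coefficients that are smooth maps $\cU^a\to H^{a-1/2}(\Om_*)$. As $a-\frac12>1$, these coefficients are multipliers of $L^2(\Om_*)$ and $H^{1/2}(\Om_*)$. The cases $r=0,\frac12$ give (2) for $\psi$. Next, $DQ_i(U)(h,f')$ is a linear combination of $h$, $h_x$, $f'$ and $\pa_xD\psi(U)(h,f')$, with coefficients in $H^{a-1}\subset L^\infty$ depending smoothly on $U$. This completes (2).

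For (3), $M(\eta)$ is clearly injective. Given $\psi\in H^s_\circ$, write the solution of the mixed problem with Dirichlet value $\psi$ as $E\psi+u_0$. Lemma \ref{rough}, with $F=-A\na E\psi$, gives $u_0\in H^{s+1/2}(\Om_*)$. The conormal derivative $f$ of $E\psi+u_0$ therefore lies in $H^{s-1}_\circ$, and $M(\eta)f=\psi$. Smoothness follows from (1).
\end{proof}

For $c_0\ge1$, let $\fS(c_0)$ be the convex set of operators $G\in\cL(\cX,\cZ)$ of norm at most $c_0$ that have the form
\begin{equation}\label{form}
G(h,f)=(Mf+Jh,\ Kh-J^*f),
\end{equation}
where $M$ and $K$ are symmetric and
\[
\ip{Mf}f\ge c_0^{-1}\|f\|_{-1/2}^2,\qquad\ip{Kh}h\ge c_0^{-1}\|h\|_1^2-c_0\|h\|_{-1/2}^2 .
\]

\begin{lemma}\label{structure}
The derivative $D\cG$ extends to a smooth map $\cU^a\to\cL(\cX,\cZ)$. It sends each compact subset of $\cU^a$ into some $\fS(c_0)$.
\end{lemma}

\begin{proof}
Consider the kinetic and potential energies
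\[
\mathsf T=\tfrac12\ip{M(\eta)f}f,\qquad
\mathsf V=\int_I\Big(\sigma\ell-\sigma(2x-1)\eta_x\cos\om_s+g\int_0^\eta\Theta\cdot\mathbf e_z\,dy\Big)dx .
\]
Both are smooth on $\cU^a$. By \eqref{S}, $M$ is symmetric and $\ip{Mf}f=\int A\na u\cdot\na u$. Taking $\varphi=Eh$ in \eqref{S} gives $\|f\|_{-1/2}\lesssim\|\na u\|_{L^2}$, so $M$ is coercive. We claim that
\begin{equation}\label{lag}
\psi=\pa_f\mathsf T,\qquad Q=\pa_\eta(\mathsf V-\mathsf T).
\end{equation}
Only $\pa_\eta\mathsf T$ needs an argument. The potential $\phi$ of $(\eta,f)$ is of class $C^{1,\alpha}$ up to the boundary, so it extends to a $C^1$ function on $\R^2$. By Dirichlet's principle,
\[
\mathsf T(\eta+\eps h,f)\ge\int_If\,\phi(X_{\eta+\eps h})\,dx-\frac12\int_{\Om(\eta+\eps h)}|\na\phi|^2,
\]
with equality at $\eps=0$. Both sides are differentiable there, so their derivatives agree. Since $\Theta$ preserves area, $\pa_\eta\mathsf T\,h=\int_I(f\mu\cdot\na\phi-\frac12|\na\phi|^2)h\,dx$. This proves \eqref{lag}.

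Set $J=\pa_\eta\psi$ and $K=\pa_\eta Q$. By Lemma \ref{smooth}(2), the operators
\[
M:H^{-1/2}_\circ\to H^{1/2}_\circ,\qquad J:H^1_\circ\to H^{1/2}_\circ,\qquad K:H^1_\circ\to H^{-1}_\circ
\]
depend smoothly on $U$. By \eqref{lag} and the symmetry of second derivatives, $K$ is symmetric and $\pa_fQ=-J^*$. This gives \eqref{form} and the smoothness. Finally, Lemma \ref{smooth}(2) yields
\[
\ip{Kh}h=\sigma\int_I\ell_{\zeta\zeta}h_x^2\,dx+O(\|h\|_1\|h\|_0),
\]
and the lower bound for $K$ follows by interpolation.
\end{proof}

\subsection{Time derivatives and initial data}
For a path $U=(\eta,\dot\eta)\in C^4\cU^a$, write $U_j=\pa_t^jU$ and $G=D\cG(U)$. The chain rule gives
\begin{equation}\label{chain}
\pa_t^4\cG(U)=GU_4+\Phi,\qquad\dot\Phi=4\dot GU_4+\Xi,
\end{equation}
where
\begin{equation}\label{Phi}
\Phi=4D^2\cG[U_1,U_3]+3D^2\cG[U_2,U_2]+6D^3\cG[U_1,U_1,U_2]+D^4\cG[U_1,U_1,U_1,U_1].
\end{equation}
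Both $\Phi$ and $\Xi$ are smooth $\cZ$-valued functions of $(U_0,\dots,U_3)\in\cU^a\times(Y^a)^3$. The chain-rule expression for the fifth derivative is $GU_5+5\dot GU_4+\Xi$. By Lemma \ref{structure} it makes sense as soon as $U_5\in\cX$.

\begin{definition}\label{adm}
Let $\bd=(\eta_0,\dots,\eta_6)\in H^2\times(H^2_\circ)^4\times H^1_\circ\times H^{-1/2}_\circ$, with $\eta_0\in\cO$. Let $(\psi^{(k)},Q^{(k)})$ be the chain-rule expression for $\pa_t^k\cG(U)$, evaluated at $U_j=(\eta_j,\eta_{j+1})$. We call $\bd$ \emph{admissible} if
\[
\psi^{(k+1)}+Q^{(k)}+B\eta_{k+1}=0,\qquad k=0,\dots,4 .
\]
\end{definition}

\begin{lemma}\label{jets}
Let $(\G_0,v_0)$ be as in Theorem \ref{main}, and put $\eta_1=\ell\,v_0\cdot N$. The formal time derivatives of \eqref{bern} at $t=0$ determine $\eta_j\in H^{8.5-1.5j}_\circ$ for $2\le j\le6$, continuously in terms of the data. The conditions \eqref{compat} state that $\bd=(\eta_0,\dots,\eta_6)$ is admissible.
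\end{lemma}

\begin{proof}
The trace and divergence theorems give $\eta_1\in H^7_\circ$. Let $0\le k\le4$, and suppose that $\eta_0,\dots,\eta_{k+1}$ have been found. The $k$th derivative of \eqref{bern} reads, modulo constants,
\[
M(\eta_0)\eta_{k+2}=\pa_xQ_1^{(k)}-Q_0^{(k)}-\big(\psi^{(k+1)}-M(\eta_0)\eta_{k+2}\big).
\]
The last bracket is $\psi^{(k+1)}$ with $U_{k+1}$ replaced by $(\eta_{k+1},0)\in Y^{7-1.5k}$, and $U_0,\dots,U_k\in Y^{8-1.5k}$. So this bracket and $Q_0^{(k)}$ lie in $H^{7-1.5k}$, by Lemma \ref{smooth}(1) and, for $k=4$, Lemma \ref{smooth}(2). Also $Q_1^{(k)}\in H^{7.5-1.5k}$, since $Q_1$ depends on $\eta$ only.

The right side therefore lies in $H^{6.5-1.5k}$. We invert $M(\eta_0)$ by Lemma \ref{smooth}(3) if $k\le3$, which is allowed since $\om_*<\pi/12$, and by coercivity if $k=4$. All these operations are continuous.

The conditions \eqref{compat} are the derivatives of order $k\le4$ of \eqref{contact}. Together with the derivatives of \eqref{bern}, they are equivalent to admissibility, by the integration by parts that led to \eqref{L}.
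\end{proof}

\section{The linear problem on the free surface}\label{sec:lin}

Given $G:[0,T]\to\fS(c_0)$ and a source $\Phi:[0,T]\to\cZ$, we consider
\begin{equation}\label{lin}
\cD(GW+\Phi)+B\dot w=0,\qquad W=(w,\dot w)\in W^{1,\infty}\cX .
\end{equation}
We set
\[
\|\Phi\|_*=\|\Phi(0)\|_\cZ+\int_0^T\|\dot\Phi\|_\cZ\,dt,\qquad|f|_B^2=\int_0^T\ip{Bf}f\,dt .
\]
In this section, $c$ denotes constants that depend only on $c_0$.

\begin{lemma}[Energy estimate]\label{energy}
Let $G$ be of class $C^1$ with $\|\dot G\|\le\Lambda$, let $\Phi\in W^{1,1}\cZ$, and let $T$ be small in terms of $c_0$ and $\Lambda$. Then a solution of \eqref{lin} satisfies
\begin{align}
\sup\|W\|_\cX+|\dot w|_B&\le c\big(\|W(0)\|_\cX+\|\Phi\|_*\big),\label{fwd}\\
\sup\|W\|_\cX&\le c\big(\|W(t_0)\|_\cX+\|\Phi\|_*+|\dot w|_B\big)\quad\text{for every }t_0\in[0,T].\label{two}
\end{align}
It is enough that the equation hold when tested against $\dot w$.
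\end{lemma}

\begin{proof}
Test the equation against $\dot w$. The terms $\ip{J\dot w}{\dot w}$ and $-\ip{J^*\dot w}{\dot w}$ cancel, and we obtain
\begin{multline*}
\frac d{dt}\Big(\tfrac12\ip{M\dot w}{\dot w}+\tfrac12\ip{Kw}w+\ip{\Phi^2}w\Big)+\ip{B\dot w}{\dot w}\\
=-\tfrac12\ip{\dot M\dot w}{\dot w}-\ip{\dot Jw}{\dot w}+\tfrac12\ip{\dot Kw}w-\ip{\dot\Phi^1}{\dot w}+\ip{\dot\Phi^2}w .
\end{multline*}
The quantity $\mathsf e=\ip{M\dot w}{\dot w}+\ip{Kw}w+c_0\|w\|_{-1/2}^2$ is comparable to $\|W\|_\cX^2$. With $m=\sup\|W\|_\cX$, integration gives, for any $t_0$ and $t$,
\[
\mathsf e(t)+2\int_{t_0}^t\ip{B\dot w}{\dot w}\le\mathsf e(t_0)+c\|\Phi\|_*m+c(1+\Lambda)Tm^2 .
\]
For small $T$ the last term is absorbed, and both estimates follow.
\end{proof}

\begin{proposition}\label{linear}
Let $G$ be of class $C^2$ with $\|\dot G\|+\|\ddot G\|\le\Lambda$, and let $\Phi\in W^{2,\infty}\cZ$. Let $w_0,w_1\in H^1_\circ$ and $w_2\in H^{-1/2}_\circ$ be such that the equation in \eqref{lin} holds at $t=0$ with $(w,\dot w,\ddot w)$ replaced by $(w_0,w_1,w_2)$. If $T$ is small in terms of $c_0$ and $\Lambda$, then \eqref{lin} has a unique solution with $W(0)=(w_0,w_1)$, and
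\begin{equation}\label{high}
\sup\|\dot W\|_\cX\le c\big((1+\Lambda)\|W(0)\|_\cX+\|(w_1,w_2)\|_\cX+\|\dot\Phi\|_*\big).
\end{equation}
Moreover, $W\in C^1([0,T);\cX)$ and $\dot W(0)=(w_1,w_2)$. On each $[0,T']$ with $T'<T$, the quotients $W_\eps=\eps^{-1}(W(\cdot+\eps)-W)$ solve \eqref{lin} with sources $\Phi_\eps$ such that
\begin{equation}\label{dq}
\|\Phi_\eps-(\dot GW+\dot\Phi)\|_*\to0\quad\text{as }\eps\downarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{fwd}. Take increasing finite-dimensional subspaces $V_n\subset H^1_\circ$ that contain $w_0,w_1$ and have dense union. Let $w^n(t)\in V_n$ solve the equation tested against $V_n$, with data $(w_0,w_1)$. This is a linear system of ordinary differential equations, and $w^n\in W^{3,\infty}V_n$.

By the hypothesis at $t=0$, $\ip{M(0)(\ddot w^n(0)-w_2)}h=0$ for all $h\in V_n$. Hence $\|\ddot w^n(0)\|_{-1/2}\le c\|w_2\|_{-1/2}$. The derivative $\dot W^n$ solves the same system with source $\dot GW^n+\dot\Phi$, and for $T\le1$,
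\[
\|\dot GW^n+\dot\Phi\|_*\le\|\dot\Phi\|_*+2\Lambda\|W(0)\|_\cX+2\Lambda T\sup\|\dot W^n\|_\cX .
\]
So \eqref{fwd} bounds $\sup\|\dot W^n\|_\cX+|\ddot w^n|_B$ by the right side of \eqref{high}. A weak-$*$ limit solves \eqref{lin} and satisfies \eqref{high}. Its boundary values $\dot w(\cdot,0)$ and $\dot w(\cdot,1)$ lie in $H^1(0,T)$.

The quotient $W_\eps$ solves \eqref{lin} with source
\[
\Phi_\eps=\eps^{-1}\big(G(\cdot+\eps)-G\big)W(\cdot+\eps)+\eps^{-1}\big(\Phi(\cdot+\eps)-\Phi\big).
\]
This converges to $\dot GW+\dot\Phi$ in $W^{1,1}(0,T';\cZ)$, which is \eqref{dq}. The boundary values of $\dot w_\eps$ converge in $L^2(0,T')$. Choose $t_0\in(0,T')$ at which the Lipschitz function $W$ is differentiable in $\cX$. Then \eqref{two}, applied to $W_\eps-W_{\eps'}$, shows that $W_\eps$ converges uniformly on $[0,T']$. Thus $W$ is $C^1$ there. The equation at $t=0$ now gives $M(0)(\ddot w(0)-w_2)=0$, so $\ddot w(0)=w_2$.
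\end{proof}

\section{Local well-posedness}\label{sec:lwp}

\subsection{The fixed point}

\begin{proposition}\label{core}
For each $L\ge1$ there is $T>0$ with the following property. If $\bd$ is admissible, has norm at most $L$, and $\operatorname{dist}(\eta_0,\pa\cO)\ge1/L$, then \eqref{L} has a solution with
\begin{equation}\label{class}
U\in C^4\cU^a,\qquad\pa_t^4U\in C^1\cX,\qquad\pa_t^j\eta(0)=\eta_j\quad(0\le j\le6).
\end{equation}
It depends continuously on $\bd$ in these spaces. On any time interval, a solution $U\in C^1\cU^a$ of \eqref{L} is determined by its initial value.
\end{proposition}

\begin{proof}
Here $c$ denotes constants that depend on $L$, but not on the number $R$ introduced below. We choose $R$ in terms of $L$, and then $T$ small in terms of both.

\smallskip\noindent\emph{Step 1. The set $\Sigma$.}
Let $\Sigma$ consist of the functions $\eta$ with $\pa_t^j\eta(0)=\eta_j$ for $j\le5$ such that $w=\pa_t^4\eta$ and $W=(w,\dot w)$ satisfy
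\[
\|w\|_{L^\infty H^2_\circ}+\|\dot W\|_{L^\infty\cX}\le R .
\]
This set is convex. For large $R$ it is not empty: if $\eta_5=\sum c_k\cos k\pi x$, take
\[
w=\eta_4+\sum_{k\ge1}k^{-3/2}\sin(k^{3/2}t)\,c_k\cos k\pi x .
\]
For $\eta\in\Sigma$, the function $U_4=W$ is bounded in $Y^2$ and Lipschitz in $Y^{1/2}$. Since $a<2$, the Arzel\`a--Ascoli theorem and weak lower semicontinuity show that $\Sigma$ is compact for the norm $\|U\|_{C^4Y^a}$.

For small $T$, every $\eta\in\Sigma$ satisfies
\begin{equation}\label{low}
\operatorname{dist}(\eta(t),\pa\cO)\ge\frac1{2L},\qquad\|U_j(t)\|_{Y^2}\le c\quad(j\le3).
\end{equation}
So $(U_0,\dots,U_3)$ stays in a compact subset of $\cU^a\times(Y^a)^3$ that depends only on $L$.

\smallskip\noindent\emph{Step 2. A map of $\Sigma$ into itself.}
Given $\bar\eta\in\Sigma$, form $G$, $\Phi$ and $\Xi$ from $\bar U$ as in \eqref{chain}. By \eqref{low} and Lemma \ref{structure}, $G$ satisfies the hypotheses of Proposition \ref{linear}, with $c_0$ and $\Lambda$ depending only on $L$. By \eqref{chain}, $\|\dot\Phi(0)\|_\cZ\le c$, and $\ddot\Phi$ is bounded in $\cZ$ in terms of $L$ and $R$. Hence $\|\dot\Phi\|_*\le c$ for small $T$.

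Take $(w_0,w_1,w_2)=(\eta_4,\eta_5,\eta_6)$. The condition at $t=0$ in Proposition \ref{linear} is then the case $k=4$ of Definition \ref{adm}. We obtain a solution of \eqref{lin} with
\[
\sup\big(\|W\|_\cX+\|\dot W\|_\cX\big)\le c .
\]

It remains to bound $w$ in $H^2$. Let $\Phi_{Q_i}$ be the expression \eqref{Phi} with $Q_i$ in place of $\cG$. For $h\in C_c^\infty(0,1)$ of mean zero, \eqref{lin} reads $\int_I(q_0h+q_1h_x)\,dx=0$, where
\[
q_0=\pa_t(GW+\Phi)^1+DQ_0(\bar U)W+\Phi_{Q_0},\qquad q_1=\sigma\ell_{\zeta\zeta}w_x+\sigma\ell_{\zeta y}w+\Phi_{Q_1}.
\]
Since $\|W\|_{Y^1}\le c$, Lemma \ref{smooth} gives $\|q_0\|_0+\|q_1\|_0\le c$. So $\|q_1\|_1\le c$ by \eqref{dbr}. The functions $1/\ell_{\zeta\zeta}$, $\ell_{\zeta y}$ and $\Phi_{Q_1}$ are smooth functions of $x$, $\pa_t^j\bar\eta$ and $\pa_x\pa_t^j\bar\eta$ with $j\le3$. By \eqref{low} they are bounded by $c$ in $H^1$. Therefore $\|w\|_2\le c$.

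Define $\eta$ by $\pa_t^4\eta=w$ and $\pa_t^j\eta(0)=\eta_j$ for $j\le3$. If $R$ is large in terms of $L$, then $\eta\in\Sigma$.

\smallskip\noindent\emph{Step 3. Existence.}
The map $\bar\eta\mapsto\eta$ is continuous. Indeed, if $\bar\eta^m\to\bar\eta$ in $\Sigma$, then $G^m\to G$ and $\Phi^m\to\Phi$ uniformly. Every limit point of the images in the compact set $\Sigma$ thus solves the linear problem associated with $\bar\eta$, whose solution is unique.

Schauder's theorem gives a fixed point $\eta$. By \eqref{chain}, the left side of \eqref{L} belongs to $W^{4,\infty}H^{-1}_\circ$ and its fourth time derivative is zero. Its derivatives of order at most three vanish at $t=0$ by admissibility. Hence \eqref{L} holds. On $[0,T/2]$, Proposition \ref{linear} gives \eqref{class}.

\smallskip\noindent\emph{Step 4. Uniqueness.}
Let $U,\tilde U\in C^1\cU^a$ be solutions that agree at some time. Then $\eta-\tilde\eta$ has mean zero, and $U-\tilde U$ solves \eqref{lin} with
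\[
\Phi=0,\qquad G=\int_0^1D\cG\big(\theta U+(1-\theta)\tilde U\big)\,d\theta .
\]
By Lemma \ref{structure} and convexity, $G$ is a $C^1$ path in some $\fS(c_0)$. Applying \eqref{fwd} on successive short intervals gives $U=\tilde U$ at all later times.

\smallskip\noindent\emph{Step 5. Continuous dependence.}
Let $\bd^m\to\bd$, all satisfying the hypotheses. The bounds of Step 1 are uniform in $m$. By compactness and Step 4, $U^m\to U$ in $C^4Y^a$. Consequently $G^m\to G$ in $C^2$ and $\Xi^m\to\Xi$ in $C^1$. We work on $[0,T/2]$, write $W=U_4$, and must show that the finite number
\[
e=\limsup_{m\to\infty}\ \sup_t\|\dot W^m-\dot W\|_\cX
\]
is zero. By \eqref{chain}, the limit source in \eqref{dq} is $\Phi_0=5\dot GW+\Xi$. Hence
\[
\limsup_{m\to\infty}\|\Phi_0^m-\Phi_0\|_*\le5\Lambda Te .
\]
The difference $W^m_{\eps'}-W_\eps$ solves \eqref{lin} with operator $G^m$ and source
\[
\Phi^m_{\eps'}-\Phi_\eps+(G^m-G)W_\eps .
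\]
Apply \eqref{fwd}, and let first $\eps'\to0$, then $m\to\infty$, and finally $\eps\to0$. The last term of the source disappears in the second limit, because $W_\eps\in W^{1,\infty}\cX$ is fixed. Since $\dot W^m(0)=(\eta^m_5,\eta^m_6)\to\dot W(0)$, we obtain $e\le c\Lambda Te$. Thus $e=0$ for small $T$. Renaming $T/2$ as $T$ completes the proof.
\end{proof}

\subsection{Spatial regularity}

\begin{proposition}\label{reg}
If $\om_*<\pi/12$, the solution of Proposition \ref{core} satisfies $\eta\in C^jH^{8.5-1.5j}$ for $0\le j\le5$. It depends continuously on $\bd$ in these spaces.
\end{proposition}

\begin{proof}
Since $\ell_{\zeta\zeta}>0$, the slope $\eta_x$ is a smooth function of $(x,\eta,Q_1)$. Apply \eqref{dbr} to \eqref{L}, with $q_0=\dot\psi+Q_0$ and $q_1=Q_1$. For $j\le4$ and $r\ge3/2$ this gives the implication
\begin{equation}\label{boot}
\eta\in C^jH^r\quad\text{and}\quad\dot\psi+Q_0\in C^jH^{r-1}\qquad\Longrightarrow\qquad\eta\in C^jH^{r+1}.
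\end{equation}

The case $j=5$ of the proposition is contained in \eqref{class}. By \eqref{class}, \eqref{chain} and Lemma \ref{structure}, we have $\psi\in C^5H^{1/2}$. Also $Q_0\in C^4H^{a-1}$. So \eqref{boot} with $r=3/2$ gives the case $j=4$.

Now let $j\le3$, put $s=7-1.5j$, and assume the cases $j+1$ and $j+2$. They say that $\eta\in C^{j+1}H^s\cap C^{j+2}H^{s-3/2}$. Hence $U\in C^{j+1}\cU^{s-1/2}$, and $\dot\psi\in C^jH^{s-1/2}$ by Lemma \ref{smooth}(1). We use \eqref{boot} twice.
\begin{itemize}
\item Since $U\in C^j\cU^s$, we have $Q_0\in C^jH^{s-1}$. Taking $r=s$ gives $\eta\in C^jH^{s+1}$.
\item Then $U\in C^j\cU^{s+1/2}$, so $Q_0\in C^jH^{s-1/2}$. Taking $r=s+\frac12$ gives $\eta\in C^jH^{s+3/2}$.
\end{itemize}
This is the case $j$. Each step expresses the unknown through continuous maps of quantities already controlled, so the continuous dependence is preserved.
\end{proof}

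\subsection{Back to the Euler equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{jets}, the data give an admissible $\bd$, which depends continuously on them. Choose $L$ so that the bounds in Proposition \ref{core} hold on a neighborhood of $\bd$. Let $\eta$ be the solution given by Propositions \ref{core} and \ref{reg}.

Then $U\in C^0\cU^8\cap C^2\cU^5$. By Lemma \ref{smooth}(1),
\[
\phi\circ\Psi_\eta\in C^0H^{8.5}(\Om_*)\cap C^2H^{5.5}(\Om_*).
\]
Put $v=\na\phi$ and define $P$ by \eqref{pressure}. By the equivalence established in Section \ref{sec:eq}, this is a classical solution of (WW). It has the initial velocity $v_0$, by uniqueness for the Neumann problem. Moreover,
\[
v\circ\Psi_\eta=(\na\Psi_\eta)^{-T}\na(\phi\circ\Psi_\eta)\in C^0H^{7.5}(\Om_*),
\]
and both $\eta$ and $v\circ\Psi_\eta$ depend continuously on the data in the stated spaces.

Finally, consider any solution of (WW) in the class of the theorem, on a time interval where its surface is $\G(\eta)$ with $\eta\in\cO$. Then $\dot\eta=\ell\,v\cdot N\in C^0H^7$, and \eqref{L} holds. By \eqref{bern}, $\psi\in C^1H^2_\circ$. So $\dot\eta=M(\eta)^{-1}\psi\in C^1H^1_\circ$ by Lemma \ref{smooth}(3). Thus $U\in C^1\cU^a$, and the uniqueness in Proposition \ref{core} applies. The solution we constructed stays in the open set $\cO$. Hence the set of times up to which the two solutions agree is open and closed in $[0,T]$, and they agree on $[0,T]$.
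\end{proof}

\end{document}
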